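\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Tr}{Tr}

\title[Defining valuations by one norm form]{Defining valuations in function fields over large fields by one norm form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daans has proved that, in a function field in one variable over a large field $K$, the valuation rings containing $K$ are existentially definable, provided that $K[\sqrt{-1}]$ is not algebraically closed.
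We give a short elementary proof of this theorem and of its refinement with control of the parameters.
Central simple algebras, field patching and local-global principles are replaced by the computation of one triangular Jacobian matrix.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a field $F$ is \emph{existentially definable with parameters in} a subring $R$ if it is the projection to the first coordinate of the set of $F$-solutions of finitely many polynomial equations over $R$.
If no subring is named, all parameters from $F$ are allowed.
A \emph{function field in one variable} over $K$ is a finite extension of a rational function field $K(t)$.
The purpose of this note is to give a simpler proof of the following result.

\begin{thmI}[{Daans \cite[Theorem I]{Daa25}}]\label{TI}
Suppose that $F$ is a function field in one variable over a large field $K$, and that $K[\sqrt{-1}]$ is not algebraically closed.
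Then every valuation ring of $F$ which contains $K$ is existentially definable in $F$.
\end{thmI}

Following Pop \cite{Pop96}, we call $K$ \emph{large} if every $K$-curve with a smooth $K$-rational point has infinitely many $K$-rational points.
Separably closed, real closed and pseudo-algebraically closed fields are large, as are fields with a non-trivial henselian valuation; see \cite{Pop14}.
We deduce Theorem~\ref{TI} from Theorem~\ref{T:main}, which keeps track of the parameters and only requires a subfield of $K$ to be large.
It also yields the refined statement \cite[Theorem 4.3]{Daa25}, see Corollary~\ref{C:refined}.

Existential definitions of valuations in function fields were first sought because of their bearing on Hilbert's 10th Problem.
Real and $p$-adic base fields were studied in \cite{Den78,KR95,Mor05}, and base fields of positive characteristic in \cite{Phe91,Shl94,ES17}, among other works.
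Becher, Daans and Dittmann \cite{BDD} treated large fields $K$ for which $K[\sqrt{-1}]$ has a separable extension of even degree, and Daans removed the condition on the degree.
Both papers pass from $K$ to a field of Laurent series over $K$.
There they combine a compactness argument in the space of valuations with a local-global principle proved by patching \cite{HHK09,Meh19}, for quadratic forms in \cite{BDD} and for Severi--Brauer varieties in \cite{Daa25}.
The proof in \cite{Daa25}, which is the only earlier proof of Theorem~\ref{TI} known to us, further needs a version of Krasner's Lemma and an extension of constants over which suitable cyclic algebras can be built.

None of these steps occurs below, and the definition can be written down at once.
Given the valuation $v$, choose $t \in F$ whose only zero is $v$, and a monic irreducible $g \in K[X]$ of degree $n > [F : K(t)]$.
The hypothesis on $K[\sqrt{-1}]$ serves only to provide $g$.
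Let $N$ be the norm form of the $F$-algebra $F[X]/(g(X) - tX^{n-1})$, and consider the set of those $x \in F$ for which
\[ atx^n + b = N(z) \quad \text{for some } a \in K^\times,\ b \in K,\ z \in F^n. \]
A congruence modulo $n$ shows that this set lies in the valuation ring $\mc O_v$.
Largeness, applied to a curve of deformations of the equation $N(1) = 1$, shows that it contains $K[t]$.
The quantifiers over constants cause no difficulty, and $\mc O_v$ is then recovered as the integral closure of the local ring $K[t]_{(t)}$.

What is new is the deformation step, Proposition~\ref{P:global}, and the observation that it suffices.
The surrounding devices are borrowed.
Detecting poles by norm equations is a method of Rumely \cite{Rum80} and Shlapentokh \cite{Shl94}.
The definition of the constants is Koenigsmann's \cite{Koe02}.
Polynomials perturbed in their second highest coefficient appear in \cite{Daa25}, where the perturbation depends on the element being tested.
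Predicates which hold for all polynomials and restrict the orders of poles go back to Pheidas, and are central to recent work over finite base fields \cite{Feh26,PV26}.
Deforming a degenerate solution along a smooth curve is a familiar way of using largeness, see for instance \cite{Pop96,Kol99}.

The consequence for Hilbert's 10th Problem is recalled in Section~\ref{S:undec}.

\section{Preliminaries on large fields and valuations}

We write $\ovl K$ for the algebraic closure of $K$; all algebraic closures and composita are taken in one algebraically closed field.
The subfields $K_0$ and $K_1$ which appear below matter only for the refined statements.
For Theorem~\ref{TI} one may read $K_0 = K_1 = K$ throughout.

\begin{lem}\label{L:poly}
Let $K_0 \subseteq K$ be fields with $\ovl{K_0} \not\subseteq K[\sqrt{-1}]$, and let $r \geq 1$ be an integer.
There exist $n > r$ and a monic non-constant $g \in K_0[X]$ all of whose irreducible factors in $K[X]$ have degree $n$.
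\end{lem}

\begin{proof}
It suffices to find $\alpha \in \ovl{K_0}$ with $K_0(\alpha)/K_0$ normal and $n = [K(\alpha) : K] > r$.
Indeed, every root of the minimal polynomial $g$ of $\alpha$ over $K_0$ then generates $K_0(\alpha)$ over $K_0$, and so has degree $n$ over $K$.

If some $\beta \notin K$ is purely inseparable over $K_0$, say in characteristic $p$, take $\alpha = \beta^{1/p^r}$, whose degree over $K$ exceeds $p^r$.
Otherwise $k = K \cap \ovl{K_0}$ contains the perfect closure of $K_0$, so $\ovl{K_0}$ is the directed union of the fields $k(\alpha)$ with $K_0(\alpha)/K_0$ Galois.
Since $k[\sqrt{-1}] \neq \ovl{K_0}$, the Artin--Schreier Theorem \cite[Corollary VI.9.3]{Lan02} gives $[\ovl{K_0} : k] = \infty$.
Hence $[k(\alpha) : k] > r$ for one such $\alpha$.
The minimal polynomial of $\alpha$ over $K$ has its coefficients in $K \cap \ovl{K_0} = k$, so $[K(\alpha) : K] = [k(\alpha) : k]$.
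\end{proof}

Largeness will be used in the following standard form.

\begin{lem}\label{L:implicit}
Let $K_1$ be a large field.
Suppose that $Q_1, \ldots, Q_d \in K_1[A, Y_1, \ldots, Y_d]$ have a common zero $(0, y^0) \in K_1 \times K_1^d$ at which the matrix $(\partial Q_j/\partial Y_i)_{i,j}$ is invertible.
Then they have a common zero $(a, y) \in K_1^\times \times K_1^d$.
\end{lem}

\begin{proof}
The differentials of $A, Q_1, \ldots, Q_d$ at $(0, y^0)$ are linearly independent.
By the Jacobian criterion, the equations $Q_1 = \ldots = Q_d = 0$ define, in a Zariski neighbourhood of $(0,y^0)$, a smooth irreducible curve on which $A$ is a local parameter at $(0,y^0)$.
This curve has infinitely many $K_1$-rational points, and $A$ vanishes at only finitely many of them.
\end{proof}

From now on, $F/K$ is a function field in one variable.
Let $\mc V(F/K)$ be the set of valuations on $F$ which are trivial on $K$ and have value group $\zz$.
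For $w \in \mc V(F/K)$ we denote the valuation ring by $\mc O_w$ and its maximal ideal by $\mf m_w$, and we put $\deg(w) = [\mc O_w/\mf m_w : K]$.
For $t \in F \setminus \ovl K$ let
\[ Z(t) = \{ w \in \mc V(F/K) \mid w(t) > 0 \} \qquad\text{and}\qquad R_t = \bigcap_{w \in Z(t)} \mc O_w. \]
Up to normalisation, $Z(t)$ consists of the extensions to $F$ of the $t$-adic valuation of $K(t)$.
We need three textbook facts.
\begin{itemize}
\item[(V1)] Each valuation ring $\mc O$ of $F$ with $K \subseteq \mc O \neq F$ equals $\mc O_v$ for some $v \in \mc V(F/K)$. By Riemann's Theorem, each such $v$ satisfies $Z(t) = \{v\}$ for some $t$ \cite[Theorem 1.1.6, Proposition 1.6.6]{Sti09}.
\item[(V2)] For $w \in Z(t)$ one has $0 < \deg(w)\,w(t) \leq [F : K(t)]$ \cite[Proposition 1.3.3]{Sti09}.
\item[(V3)] The ring $R_t$ is the integral closure of $K[t]_{(t)}$ in $F$ \cite[Corollary 3.1.4]{EP05}.
\end{itemize}

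\begin{lem}\label{L:integral}
Let $t \in F \setminus \ovl K$ and $r \geq [F : K(t)]$.
Let $K_1$ be an infinite, relatively algebraically closed subfield of $K$.
If $x \in R_t$ is algebraic over $K_1(t)$, then
\[ (1 + tc_0)x^r + c_1x^{r-1} + \ldots + c_r = 0 \quad \text{for some } c_0, \ldots, c_r \in K_1[t]. \]
\end{lem}

\begin{proof}
The minimal polynomial of $x$ over $K(t)$ has degree at most $r$, and by (V3) its coefficients lie in $K[t]_{(t)}$.
If they also lie in $K_1(t)$, we obtain the equation by multiplying with a power of $x$ and a common denominator in $1 + tK_1[t]$.
This settles the case $K_1 = K$.

In general, each coefficient $c$ is algebraic over $K_1(t)$, because all conjugates of $x$ are.
Choose $q \in K_1[t] \setminus \{0\}$ such that $qc$ is integral over $K_1[t]$.
Then $qc \in K[t]$, and the values of this polynomial on $K_1$ are algebraic over $K_1$, hence lie in $K_1$.
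Interpolation gives $qc \in K_1[t]$, so $c \in K_1(t)$.
\end{proof}

\section{A norm form over function fields}\label{S:norm}

Fix $t \in F \setminus \ovl K$ and a monic polynomial $g \in K[X]$ of degree $m \geq 1$.
Put
\[ f(X) = g(X) - tX^{m-1} \qquad\text{and}\qquad F[\theta] = F[X]/(f), \]
where $\theta$ is the class of $X$.
It will not matter whether $F[\theta]$ is a field.
For $z \in F[\theta]$, let $N(z) \in F$ be the determinant of multiplication by $z$.
In the basis $1, \theta, \ldots, \theta^{m-1}$, the map $N$ is a form of degree $m$ over the ring generated by $t$ and the coefficients of $g$.

\begin{prop}\label{P:local}
Suppose that all irreducible factors of $g$ in $K[X]$ have degree~$n$.
Let $w \in Z(t)$ and $z \in F[\theta]$ with $N(z) \neq 0$.
Then $n$ divides $\deg(w)\,w(N(z))$.
\end{prop}

\begin{proof}
Since $N$ is homogeneous of degree $m$ and $n$ divides $m$, we may scale $z$ and assume that it lies in the free $\mc O_w$-module $B = \mc O_w[\theta]$.
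By the elementary divisor theorem, $B/zB \cong \bigoplus_i \mc O_w/\mf m_w^{e_i}$ with $\sum_i e_i = w(N(z))$.
Hence
\[ \dim_K B/zB = \deg(w)\,w(N(z)). \]
As $t \in \mf m_w$, the element $g(\theta) = t\theta^{m-1}$ acts nilpotently on $B/zB$.
The characteristic polynomial of $\theta$ on this $K$-vector space is therefore a product of irreducible factors of $g$, and its degree is a multiple of $n$.
\end{proof}

The next proposition takes the place of the local-global principle.

\begin{prop}\label{P:global}
Let $K_1$ be a large subfield of $K$ with $g \in K_1[X]$.
For every $u \in K_1[t]$ there exist $a \in K_1^\times$, $b \in K_1$ and $z \in F[\theta]$ such that $au + b = N(z)$.
\end{prop}

\begin{proof}
Write $u = u_0 + u_1t + \ldots + u_dt^d$ with $d \geq 1$ and $u_j \in K_1$.
Multiplication by $\theta$ is given by the companion matrix $M$ of $f$.
We have $M = M_0 + tE$, where $M_0$ is the companion matrix of $g$ and $E$ is the diagonal matrix with entries $0, \ldots, 0, 1$.
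Since $\Tr(E^i) = 1$, it follows that
\begin{equation}\label{E:trace}
\Tr(M^i) \in K_1[t] \text{ is monic of degree } i \text{ for every } i \geq 1.
\end{equation}

Let $h(X) = 1 + Y_1X + \ldots + Y_dX^d$, with indeterminates $Y_1, \ldots, Y_d$.
Then $\det h(M)$ is the product of the values of $h$ at the roots of $f$, counted with multiplicity, which is the resultant of $f$ and $h$ \cite[Section IV.8]{Lan02}.
In the Sylvester matrix of $f$ and $h$, the element $t$ occurs only in the $d$ rows formed by the coefficients of $f$, and there linearly.
So $\det h(M)$ has degree at most $d$ in $t$, that is,
\[ \det h(M) = P_0 + P_1t + \ldots + P_dt^d \quad\text{with } P_j \in K_1[Y_1, \ldots, Y_d]. \]
On the other hand, the derivative of the determinant at the identity is the trace, whence
\[ \det h(M) \equiv 1 + \sum_{i=1}^d Y_i \Tr(M^i) \pmod{(Y_1, \ldots, Y_d)^2}. \]
Thus $P_1, \ldots, P_d$ vanish at the origin, and $(\partial P_j/\partial Y_i)(0)$ is the coefficient of $t^j$ in $\Tr(M^i)$.
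By \eqref{E:trace}, the Jacobian matrix of $P_1, \ldots, P_d$ at the origin is triangular with all diagonal entries equal to $1$.

Lemma~\ref{L:implicit}, applied to $Q_j = P_j - u_jA$, now gives $a \in K_1^\times$ and $y \in K_1^d$ with $P_j(y) = au_j$ for $1 \leq j \leq d$.
For $z = 1 + y_1\theta + \ldots + y_d\theta^d$ and $b = P_0(y) - au_0$ we obtain $N(z) = au + b$.
\end{proof}

Although $d$ grows with $u$, the element $z$ always has just $m$ coordinates over $F$.
This is why a single formula will cover polynomials of all degrees.

\begin{rem}
For $K = \rr$ and $g = X^2 + 1$ one has $t = \theta + \theta^{-1}$ and $N(h(\theta)) = h(\theta)h(\theta^{-1})$ for $h \in \rr[X]$.
Proposition~\ref{P:global} then also follows from the Fej\'er--Riesz factorisation of the trigonometric polynomial $u(2\cos\phi) + b$, which is positive for large $b$.
\end{rem}

\section{Existential definability of valuation rings}

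We first need a definable supply of constants.
The following is essentially \cite[Theorem 2]{Koe02} (see also \cite{FG09}); we include the argument for completeness.

\begin{prop}[Koenigsmann]\label{P:constants}
There is a set $\Gamma \subseteq F \cap \ovl K$, existentially definable in $F$ with parameters in the prime ring, which contains every large subfield of $K$.
\end{prop}

\begin{proof}
Choose a positive integer $\ell$, invertible in $K$, such that $(\ell-1)(\ell-2)/2$ exceeds the genus of $F\ovl K/\ovl K$.
If $x, y \in F$ satisfy $x^\ell + y^\ell = 1$, then $x \in \ovl K$.
For otherwise the subfield $\ovl K(x,y)$ of $F\ovl K$ would have genus $(\ell-1)(\ell-2)/2$, whereas over $\ovl K$ the genus cannot drop in a finite extension, separable or not \cite[Example IV.2.5.4]{Har77}.
Hence
\[ \Gamma = \{ c \in F \mid \exists a \in F^\times \ \exists y_1, y_2 \in F : a^\ell + y_1^\ell = 1 = (ac)^\ell + y_2^\ell \} \]
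is contained in $\ovl K$.
It is existentially definable, since $a \neq 0$ means that $aa' = 1$ for some $a'$.
If $c$ lies in a large subfield of $K$, then Lemma~\ref{L:implicit}, applied to the two equations at $(a, y_1, y_2) = (0,1,1)$, shows that $c \in \Gamma$.
\end{proof}

\begin{thm}\label{T:main}
Let $K_0 \subseteq K_1 \subseteq K$ be fields such that $K_1$ is large and $\ovl{K_0} \not\subseteq K[\sqrt{-1}]$.
Let $F/K$ be a function field in one variable and $t \in F \setminus \ovl K$.
Then there is a set $D$, existentially definable in $F$ with parameters in $K_0[t]$, such that
\[ R_t \cap \ovl{K_1(t)} \subseteq D \subseteq R_t. \]
\end{thm}

\begin{proof}
Algebraic extensions of large fields are large \cite[Proposition 2.7]{Pop14}, so we may assume that $K_1$ is relatively algebraically closed in $K$.
Fix an integer $r \geq [F : K(t)]$.
Take $n > r$ and $g$ from Lemma~\ref{L:poly}, form $F[\theta]$ and $N$ as in Section~\ref{S:norm}, and take $\Gamma$ from Proposition~\ref{P:constants}.
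The sets
\begin{align*}
S &= \{ x \in F \mid \exists a, b \in \Gamma \ \exists z \in F[\theta] : a \neq 0 \text{ and } atx^n + b = N(z) \}, \\
D &= \{ x \in F \mid \exists c_0, \ldots, c_r \in S : (1 + tc_0)x^r + c_1x^{r-1} + \ldots + c_r = 0 \}
\end{align*}
are existentially definable with parameters in $K_0[t]$.

Proposition~\ref{P:global}, applied to $u = tx^n$ for $x \in K_1[t]$, shows that $K_1[t] \subseteq S$.
By Lemma~\ref{L:integral}, this implies $R_t \cap \ovl{K_1(t)} \subseteq D$.

For the other inclusion, let $w \in Z(t)$.
Suppose that some $x \in S$, with witnesses $a, b, z$, has $w(x) < 0$.
As $a$ and $b$ are algebraic over $K$, and $w(t) \leq r < n$ by (V2), we have
\[ w(atx^n) = w(t) + nw(x) < 0 \leq w(b). \]
Thus $N(z) \neq 0$ and $w(N(z)) = w(t) + nw(x)$.
By Proposition~\ref{P:local}, $n$ divides $\deg(w)\,w(t)$.
This is impossible, since $0 < \deg(w)\,w(t) < n$ by (V2).
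Therefore $S \subseteq \mc O_w$.
In particular $1 + tc_0 \in \mc O_w^\times$ for all $c_0 \in S$.
Every element of $D$ is thus integral over $\mc O_w$, and so lies in $\mc O_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TI}]
The valuation ring $F$ is trivially definable.
By (V1), every other valuation ring containing $K$ is of the form $R_t$.
Apply Theorem~\ref{T:main} with $K_0 = K_1 = K$; since $F \subseteq \ovl{K(t)}$, it gives $D = R_t$.
\end{proof}

We also recover \cite[Theorem 4.3]{Daa25}, without its assumption that $F_0$ contains a uniformiser for $v$.

\begin{cor}\label{C:refined}
Let $K_1$ be a large subfield of $K$, and let $F_0 \subseteq F$ be a function field in one variable over $K_0 = F_0 \cap K_1$, where $\ovl{K_0} \not\subseteq K[\sqrt{-1}]$.
Let $v \in \mc V(F/K)$ be non-trivial on $F_0$, and put $C = \{ w \in \mc V(F/K) \mid \mc O_w \cap F_0 = \mc O_v \cap F_0 \}$.
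Then there is a set $D$, existentially definable in $F$ with parameters in $F_0$, such that
\[ F_1 \cap \bigcap_{w \in C} \mc O_w \subseteq D \subseteq \bigcap_{w \in C} \mc O_w \]
for every function field in one variable $F_1/K_1$ with $F_0K_1 \subseteq F_1 \subseteq F$.
\end{cor}

\begin{proof}
By (V1) for $F_0/K_0$, there is $t \in F_0^\times$ whose only zero in $\mc V(F_0/K_0)$ is the one induced by $v$.
Then $t \notin \ovl K$ because $v(t) > 0$, and $Z(t) = C$.
Each $F_1$ is algebraic over $K_1(t)$, so the set $D$ of Theorem~\ref{T:main} is as required.
\end{proof}

\begin{rem}[Uniformity]
Apart from the parameter $t$, the formula for $D$ depends only on $r$, $n$, $g$ and $\ell$.
In the setting of Theorem~\ref{TI}, one formula therefore defines $R_t$ for all $t$ with $[F : K(t)] \leq r$.
Under additional hypotheses, \cite[Theorem I]{BDD} and \cite[Remark 4.4]{Daa25} give formulas which are uniform over valuations of unbounded degree.
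That kind of uniformity is not part of Theorem~\ref{TI}, and our argument does not provide it.
\end{rem}

\section{Application to Hilbert's 10th Problem}\label{S:undec}

Suppose that $\mc O_v$ is existentially definable in $F$ for some $v \in \mc V(F/K)$.
It is known that $F$ then has a finitely generated subfield $F_0$ such that no algorithm decides whether a system of polynomial equations over $F_0$ has a solution in $F$.
This reduction comes from \cite{Den78,Mor05} in characteristic $0$ and from \cite{Phe91,ES17} and related work in positive characteristic; see \cite[Section 8]{BDD} for an account.
Together with Theorem~\ref{TI}, it gives the consequence drawn in \cite{Daa25}.

\begin{cor}[Daans]
For $F/K$ as in Theorem~\ref{TI}, there is a finitely generated subfield $F_0 \subseteq F$ such that the existential theory of $F$ with coefficients in $F_0$ is undecidable.
\end{cor}

A version with a prescribed field $F_0$ is deduced in \cite[Section 5]{Daa25} by applying the same reduction to \cite[Theorem 4.3]{Daa25}, for which Corollary~\ref{C:refined} can be substituted.
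We have nothing to add to the reduction itself.

\end{document}
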